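\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\Rev}{\textsc{Rev}}
\newcommand{\BRev}{\textsc{BRev}}
\newcommand{\BIC}{\textsc{BICRev}}
\newcommand{\DSIC}{\textsc{DSICRev}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\hD}{\hat{\mathcal{D}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sm}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}
\title{The Menu Complexity of Smoothed Multi-Item Auctions\\ with Correlated Values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A seller offers $m$ items to an additive buyer whose values are unbounded and arbitrarily correlated. No bound on the menu size then guarantees any positive fraction of the optimal revenue, even for $m=2$. Psomas, Schvartzman and Weinberg showed that after a random perturbation of magnitude $\delta$ (their Square-Shift model), the grand bundle earns a fraction that is positive but vanishes with $\delta$. They asked how large a menu must be to earn a $1-\eps$ fraction.

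We show that the answer is $\tilde\Theta(\delta^{-(m+2)})$ for every fixed $m$ and every small fixed $\eps$, and that the dependence on $1/\eps$ is polynomial with exponent $\Theta(m)$. The lotteries can be chosen before the distribution is known. The upper bound rests on a distribution-free theorem: every mechanism can be simulated, up to a small perturbation of the buyer's type, by a random small menu.

It follows that menu size and tolerance to noise are polynomially equivalent for every distribution. For $n$ independent buyers we obtain $(1-\eps)$-optimal Bayesian auctions in which each buyer sends $O(m\log\frac{n}{\eps\delta})$ bits. For correlated buyers we obtain a dominant-strategy $(2m+4)$-approximation with menus whose size does not depend on $n$.
\end{abstract}

\section{Introduction}

How long a price list does a seller need in order to sell several items nearly optimally? For one item, a single price is optimal~\cite{Mye}. For $m$ items with independent values, a menu of $(\log m/\eps)^{O(m)}$ lotteries earns a $1-\eps$ fraction of the optimal revenue~\cite{BGN}. For correlated values there is no bound at all. Already with two items, the optimal revenue can be infinite while every menu of size $K$ earns at most $K$~\cite{BCKW,HN}.

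Psomas, Schvartzman and Weinberg~\cite{PSW} asked whether this obstacle survives noise. In their \emph{Square-Shift} model, a vector $x$ is drawn from an arbitrary distribution $\D$, and each coordinate is increased by an independent uniform amount in $[0,\delta\max_j x_j]$. Call the resulting distribution $\hD$. They proved that, for fixed $m$, pricing the grand bundle earns an $\Omega(\delta^{m-1})$ fraction of the optimal revenue $\Rev(\hD)$. Their first open question is whether the fraction can instead be held at $1-\eps$, and at what cost in menu size.

Let $K(\eps,\delta)$ be the least $K$ such that, for every $\D$ with $\Rev(\hD)<\infty$, some menu of size at most $K$ earns $(1-\eps)\Rev(\hD)$. To our knowledge, it was not known that this number is finite. We determine its growth in $1/\delta$ up to logarithmic factors. Throughout, $m\ge2$, and $C$ and $c$ denote large and small positive constants that depend only on $m$ and may change between occurrences.

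\begin{theorem}\label{thm:ub}
For all $\eps\in(0,1/2]$ and $\delta\in(0,1]$,
\[
K(\eps,\delta)\le C\,\eps^{-(4m+8)}\,\delta^{-(m+2)}\,\log^{2m+1}\frac1{\eps\delta}.
\]
Moreover, one set of this many lotteries works for every $\D$. Only their prices depend on $\D$.
\end{theorem}

\begin{theorem}\label{thm:lb}
For all $\eps,\delta\in(0,c]$, we have $K(\eps,\delta)\ge c\,\eps^{-(m+1)}\,\delta^{-(m+2)}$.
\end{theorem}

For two items and small fixed $\eps$, the smoothed menu complexity is therefore $\tilde\Theta(\delta^{-4})$. We determine the exponent of $1/\eps$ only up to a constant factor.

\subsection{What Makes a Smoothed Menu Small?}

The usual way to shrink a menu is to round its lotteries to a grid and discount its prices. A grid of width $\gamma$ loses a payment of order $\gamma$ times the buyer's \emph{value}. This is useless here, because the expected value can be infinite when the revenue is finite. A menu may collect its revenue over arbitrarily many widely separated price scales, and at each scale charge a tiny fraction of the buyer's value. Noise does not destroy such revenue.

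Our main idea is to merge many tiny steps, taken at different scales, into one large step at a random scale. This preserves expected payments but destroys incentive compatibility. We show that smoothing the \emph{mechanism}, and giving away a small type-dependent lottery, restores it exactly. After that, rounding works.

This argument uses no distribution. Write $|v|$ for the $\ell_1$ norm, and let $\Gamma_\tau$ be the cone of positive types with $v_j\ge\tau|v|$ for all $j$. Write $u_M(v)$ and $p_M(v)$ for the utility and payment of type $v$ in menu $M$.

\begin{theorem}\label{thm:sim}
Let $0<\beta,\tau\le\eps\le c$. There are a set $G$ of at most
\[
C\,\eps^{-(3m+6)}\,\beta^{-(m+1)}\,\tau^{-1}\log^{m+1}(1/\eps)\log^m(1/\tau)
\]
lotteries, and a random diagonal matrix $\Lambda$ with diagonal entries in $[e^{-\beta},e^\beta]$, with the following property. For every menu $M$ there is a random menu $M'$, with at most one entry for each lottery in $G$ and no other entries, such that
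\begin{enumerate}
\item[(a)] $\E\,p_{M'}(v)\ge(1-C\eps)\,\E\,p_M(\Lambda v)$ for all $v\in\Gamma_\tau$;
\item[(b)] always, $|u_{M'}(v)-u_M(v)|\le C\eps|v|$ for all $v\ge0$.
\end{enumerate}
\end{theorem}

The results also say something about distributions that have not been perturbed. Let $\Rev_K(\D)$ be the supremum of the revenue of menus of size at most $K$.

\begin{corollary}\label{cor:equiv}
Let $\D$ be any distribution with $\Rev(\hD)<\infty$.
\begin{enumerate}
\item[(a)] If $K\ge m\,K(\eps,\delta)$, then $\Rev_K(\D)\ge\frac{1-\eps}{1+m\delta}\Rev(\hD)$.
\item[(b)] If $\delta\le\eps^3/(mK)$, then $\Rev(\hD)\ge(1-\eps)^3\Rev_K(\D)$.
\end{enumerate}
\end{corollary}

So, up to polynomial changes in the parameters, the revenue that survives noise of magnitude $\delta$ \emph{is} the revenue available to menus of size $1/\delta$.

\subsection{Extensions: Many Buyers}

With $n$ buyers, each buyer's vector is perturbed independently. We assume that the benchmarks below are finite.

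\begin{theorem}\label{thm:bic}
Suppose the buyers are independent, with arbitrary correlation across items. There is a Bayesian incentive compatible (BIC), interim individually rational auction with revenue at least $(1-\eps)\BIC(\hD)$ in which each buyer only selects one of $C(n/(\eps\delta))^{O(m)}$ options.
\end{theorem}

For correlated buyers, the total number of outcomes cannot be bounded. Let two buyers share the vector $x=t\one$, where $t$ has the equal-revenue distribution on $[1,H]$. A second-price auction earns $\Omega(\log H)$, while each outcome of an ex-post individually rational auction contributes $O(1)$. We can still bound the menu that each buyer faces.

\begin{theorem}\label{thm:dsic}
Suppose $\D$ is arbitrarily correlated across buyers and items. There is a dominant-strategy (DSIC), ex-post individually rational auction with revenue at least $\DSIC(\hD)/(2m+4)$ in which each buyer, given the other bids, faces a menu of size $\tilde O(\delta^{-(m+2)})$, independent of $n$.
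\end{theorem}

The ratio proved in~\cite{PSW} for this setting is $O(\delta^{-(m-1)})$.

\subsection{Related Work and Roadmap}

Menu size was introduced by Hart and Nisan~\cite{HN}. Near-optimal menus of bounded size are known for values in a bounded range~\cite{HN,DHN}, and for independent values~\cite{BGN}. Babaioff, Gonczarowski and Nisan~\cite{BGN} also allow correlation when at most one value at a time exceeds a fixed bound. Gonczarowski~\cite{Gon} proved that polynomial dependence on $1/\eps$ is necessary for two independent items. Chawla, Teng and Tzamos~\cite{CTT} bound the menu size for arbitrary distributions, against the weaker buy-many benchmark. The distributions with infinite gaps are studied further in~\cite{PSW2}. Blumrosen, Nisan and Segal~\cite{BNS} study single-item auctions with few messages per buyer.

We use several known ideas. Separated price scales come from~\cite{BCKW,HN}, and the decomposition of revenue into rays from~\cite{PSW}. Discounting prices before rounding is attributed to Nisan in~\cite{BBHM}; see~\cite{HN2} for its history. Adding curvature before discretizing slopes is in the spirit of Dudley's approximation of convex bodies~\cite{Dud}. Theorem~\ref{thm:dsic} follows the outline of Ronen's lookahead auction~\cite{Ron}.

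\medskip\noindent\textbf{Roadmap:} Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:lb} proves Theorem~\ref{thm:lb}. Section~\ref{sec:ub} proves Theorems~\ref{thm:sim} and~\ref{thm:ub}, and can be read without Section~\ref{sec:lb}. Section~\ref{sec:ext} proves the remaining results.

\section{Preliminaries}\label{sec:prelim}

Let $d=m-1$. For vectors, $|\cdot|$, $\|\cdot\|_2$ and $\|\cdot\|$ are the $\ell_1$, $\ell_2$ and $\ell_\infty$ norms, and $\one$ is the all-ones vector.

\paragraph{Mechanisms and Benchmarks.}
A single-buyer mechanism is a \emph{menu}: a closed set $M\subseteq[0,1]^m\times\R_{\ge0}$ of (lottery, price) pairs that contains the null entry $(0,0)$. Its size is the number of other entries. For $v\in\R^m$, let $u_M(v)=\max_{(q,p)\in M}(q\cdot v-p)$, and let $p_M(v)$ be the largest price of a maximizer. We drop the subscript when $M$ is clear. We write $\Rev(M,\D)=\E_{v\sim\D}\,p_M(v)$. Its supremum over all menus is $\Rev(\D)$, and over prices for the grand bundle it is $\BRev(\D)$. For many buyers, $\BIC$ is the optimal revenue of BIC, interim individually rational auctions, and $\DSIC$ is that of DSIC, ex-post individually rational auctions.

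The function $u$ is convex. Wherever it is differentiable, the buyer takes the lottery $\nabla u(v)$ and pays
\[
Pu(v):=v\cdot\nabla u(v)-u(v).
\]
On a ray, a menu is a mixture of posted prices~\cite{Mye}. That is, for $v\ge0$ there are $a\ge0$ and a measure $A$ on $(0,\infty)$, of mass at most $|v|$, such that
\begin{equation}\label{eq:ray}
u(rv)=ar+\int(r-r')_+\,dA(r'),\qquad p(rv)=\int_{r'\le r}r'\,dA(r').
\end{equation}
In particular, payments are nondecreasing along rays, and $u(rv)/r$ has derivative $p(rv)/r^2$ for almost every $r$.

\paragraph{Model.}
Draw $x\sim\D$, put $\ell=\delta\|x\|$, and draw $V$ uniformly from the cube $Q_x=x+[0,\ell]^m$. The law of $V$ is $\hD$. It is absolutely continuous apart from a possible atom at $0$, which pays nothing.

\section{Lower Bound in the Square-Shift Model}\label{sec:lb}

We build a gadget whose revenue has a sharp peak on one ray, and place many gadgets at separated price scales. A near-optimal menu must then increase the buyer's utility, at each scale, almost only near that scale's peak. Convexity forces such narrow increases to be small on average, so many scales need entries of their own.

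Assume $\eps,\delta\le c$. Write types as $r(1,\delta y)$ with $r>0$ and $y\in\R^d$. Let $Y=[2,3]^d$, $\Omega=[1,4]^d$ and $\nu(y)=1+\delta\sum_jy_j$, so that $1\le\nu\le2$ on $\Omega$.

For $z\in Y$, \emph{gadget $z$} is the uniform distribution on the two points $(1,\delta z)$ and $(1,\delta(1+\delta)z-\delta\one)$. After perturbation, $r$ lies in $[1,1+\delta]$. There the density $f_z(r,y)$ is $r^d/(2\delta)$ times the number of the following two conditions that hold:
\[
\text{(I) } z_j\le ry_j\le z_j+1\ \ \forall j,\qquad\qquad
\text{(II) } (1+\delta)z_j-1\le ry_j\le(1+\delta)z_j\ \ \forall j.
\]
It vanishes for $y\notin\Omega$. Define the continuous functions
\[
R_z(r,y)=r\int_r^\infty f_z(r',y)\,dr',\qquad R^*_z(y)=\max_rR_z(r,y),\qquad R^*(y)=\max_{z\in Y}R_z^*(y).
\]
Let $\omega=\delta^{-1}\int_1^{1+\delta}r^d\,dr\in[1,2]$ and $\Phi=\int_\Omega R^*\nu\le C$.

\begin{claim}\label{cl:peak}
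$R_z^*(z)=\omega$, and $R^*_z(y)\le\omega-\xi/4$, where $\xi=\min\{1,\|y-z\|/(4\delta)\}$. In particular $R^*=\omega$ on $Y$.
\end{claim}
\begin{proof}
At $y=z$ both conditions hold for all $r\in[1,1+\delta]$, so $R_z(1,z)=\omega$. In general, some $j$ has $|y_j-z_j|\ge4\delta\xi$. If $y_j>z_j$, then (II) requires $r\le(1+\delta)/(1+4\delta\xi/3)\le1+\delta-\delta\xi$. If $y_j<z_j$, then (I) requires $r\ge1+\delta\xi$. So the mass on ray $y$ is at most $\omega-\xi/2$.

For $r\in[1,1+\delta]$, the mass above $r$ is also at most $\omega-(r-1)/\delta$. With $\zeta=\max\{\xi/2,(r-1)/\delta\}$ we get $R_z(r,y)\le(1+\delta\zeta)(\omega-\zeta)\le\omega-\zeta/2$. Prices $r<1$ do no better than $r=1$.
\end{proof}

Given $z_1,\dots,z_N\in Y$ and a large $B$, let $\D$ be gadget $z_i$ scaled by $B^i$ with probability $B^{-i}$, and $0$ with the remaining probability. Let $A_y$ be the measure in~\eqref{eq:ray} for the ray through $(1,\delta y)$. By Fubini's theorem, every menu satisfies
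\begin{equation}\label{eq:rev}
\Rev(M,\hD)=\sum_{i=1}^N\int_\Omega\int R_{z_i}(r/B^i,y)\,dA_y(r)\,dy.
\end{equation}

\begin{lemma}\label{lem:achieve}
There are $z_1,\dots,z_N\in Y$ such that $\Rev(\hD)\ge\Phi-\eps$ for all sufficiently large $B$.
\end{lemma}
\begin{proof}
Split $\Omega$ into $J$ cubes of small side $\sigma$, with centers $y^k$. The \emph{core} of a cube is the concentric cube of side $(1-\sigma)\sigma$. Let $\nu_k$ be the minimum of $\nu$ on cube $k$. Choose $z^k\in Y$ and $r^k\in[1,1+\delta]$ with $R_{z^k}(r^k,y^k)=R^*(y^k)$.

Let $b^k=\lambda\,(8d-\|y^k\|_2^2/2,\ y^k/\delta)\ge0$, with $\lambda>0$ so small that $\|b^k\|\le\sigma$. Then
\[
b^k\cdot(1,\delta y)=\lambda\big(8d+\|y\|_2^2/2-\|y-y^k\|_2^2/2\big).
\]
On core $k$, this exceeds the corresponding value for any $k'\ne k$ by at least $\lambda\sigma^3/2$. Put $g=\lambda\sigma^3/4$, $L=\lfloor(1-\sigma)/g\rfloor$ and $N=LJ$. For $i=(l-1)J+k$, with $l\le L$ and $k\le J$, set $z_i=z^k$ and offer the lottery $b^k+lg\one$ at price $g\nu_kr^kB^i$.

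Consider a type from the $i$-th gadget with $y$ in core $k$ and $r\ge r^kB^i$. For large $B$, every later entry costs more than her total value. Every earlier lottery, including the null one, is worth at least $g\nu(y)r$ less to her than lottery $i$, and this difference covers the price of entry $i$. So she pays that price. The revenue is at least
\[
Lg\sum_k\nu_k\int_{\text{core }k}R_{z^k}(r^k,y)\,dy,
\]
which tends to $\Phi$ as $\sigma\to0$, by uniform continuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Take the sequence from Lemma~\ref{lem:achieve}, and take $B$ so large that $CN/\sqrt B\le\eps$. Suppose a menu of size $K$ earns $(1-\eps)\Rev(\hD)\ge\Phi-C\eps$. For $0\le i\le N$ put
\[
r_i=B^{i+1/2},\qquad h_i(y)=u(r_i(1,\delta y))/r_i,
\]
and let $\Delta_i=h_i-h_{i-1}$. Each $h_i$ is convex with partial derivatives in $[0,\delta]$. Also $\Delta_i\ge0$ and $\sum_i\Delta_i\le\nu$.

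\paragraph{Step one: the increases are narrow.}
By~\eqref{eq:ray}, $\Delta_i(y)=\int[(1-r/r_i)_+-(1-r/r_{i-1})_+]\,dA_y(r)$. The integrand is nonnegative, and is at least $1-2/\sqrt B$ on $[r_{i-1},2B^i]$. Outside this interval, $R_{z_i}(r/B^i,y)\le2/\sqrt B$. So~\eqref{eq:rev} is at most $\sum_i\int_\Omega R^*_{z_i}\Delta_i+\eps$. Hence, for a constant $C_0$,
\[
\int_\Omega\Big[R^*\Big(\nu-\sum_i\Delta_i\Big)+\sum_i(R^*-R^*_{z_i})\Delta_i\Big]\le C_0\eps ,
\]
and every term is nonnegative. Put $\rho=320C_0\eps\delta\le4\delta$ and $N_i=\{y:\|y-z_i\|\le\rho\}$. Claim~\ref{cl:peak} gives
\[
\sum_i\int_Y\Delta_i\ge1-C_0\eps,\qquad\sum_i\int_{Y\setminus N_i}\Delta_i\le\frac1{20}.
\]
Let $h=(3\rho,0,\dots,0)$ and $Y'=\{y:y\pm h\in Y\}$. For $y\in Y'\cap N_i$ define
\[
E_i(y)=\big(\Delta_i(y)-\Delta_i(y+h)-\Delta_i(y-h)\big)_+,
\]
and let $E_i=0$ elsewhere. If $y\in N_i$ then $y\pm h\notin N_i$. Therefore $\sum_i\int E_i\ge1-C_0\eps-12\rho-3/20\ge3/4$.

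Call $i$ \emph{active} if some price in the menu lies in $(B^{i-1},2r_i]$. At most $2K$ indices are active. If $i$ is inactive, then types with $y\in\Omega$ and $r\le r_i$ pay at most $B^{i-1}$. Then $\Delta_i\le B^{i-1}\int_{r_{i-1}}^\infty r^{-2}dr=1/\sqrt B$. So
\begin{equation}\label{eq:first}
\sum_{i\text{ active}}\int E_i\ge\frac12 .
\end{equation}

\paragraph{Step two: narrow increases are small.}
Let $S_i(y)=h_i(y+h)+h_i(y-h)-2h_i(y)\ge0$. We have $S_{i-1}(y)=S_i(y)+2\Delta_i(y)-\Delta_i(y+h)-\Delta_i(y-h)$, so $S_{i-1}\ge E_i$. Also $\Delta_i\ge E_i$. Thus $E_i^2\le\Delta_i(S_{i-1}+S_i)$.

Fix a maximal progression $y^0,\dots,y^{J+1}$ in $Y$ with step $h$. Let $D_i^k=h_i(y^{k+1})-h_i(y^k)\in[0,3\rho\delta]$. Summation by parts gives
\begin{multline*}
\sum_{k=1}^J\Delta_i(y^k)(S_{i-1}+S_i)(y^k)=\Delta_i(y^{J+1})(D_{i-1}^J+D_i^J)-\Delta_i(y^0)(D_{i-1}^0+D_i^0)\\
-\sum_{k=0}^J\big[(D_i^k)^2-(D_{i-1}^k)^2\big].
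\end{multline*}
Now sum over $i$. The first term contributes at most $12\rho\delta$, and the second is nonpositive. The last telescopes to at most $\sum_k(D_0^k)^2\le3\rho\delta^2$. The starting points $y^0$ range over a set of volume $3\rho$, so
\[
\sum_i\int E_i^2\le45\rho^2\delta .
\]
Each $E_i$ is supported on a set of volume at most $(2\rho)^d$. By~\eqref{eq:first} and Cauchy--Schwarz, $\frac14\le2K(2\rho)^d\cdot45\rho^2\delta$. Hence $K\ge c\,\delta^{-1}(\eps\delta)^{-(m+1)}$.
\end{proof}

\section{Square-Shift Upper Bounds}\label{sec:ub}

\subsection{Simulating an Arbitrary Menu}

We prove Theorem~\ref{thm:sim} in four steps. Step one merges small steps, and step two restores incentive compatibility. Step three rounds to a grid, and step four bounds the payments. Fix $M$, with utility $u$ and payment $p$. The parameters are
\[
\alpha=\frac1{\ln(1/\tau)},\quad\rho=\frac{\beta}{2\ln(1/\eps)},\quad
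g=c_1\alpha\eps^5\rho^2,\quad\eta=c_2\alpha\eps^2\rho,\quad\gamma=c_3\eps^{m+3}g\tau ,
\]
where $c_1,c_2,c_3$ are small constants depending on $m$. The set of lotteries is
\[
G=\{q\in[0,1]^m:\ q_m\in\gamma\mathbb Z\ \text{ and }\ q_j-q_m\in\eta\mathbb Z\text{ for all }j\}.
\]
It has at most $C\eta^{-d}\gamma^{-1}$ elements, which is the bound in the theorem.

\paragraph{Coordinates.}
Write a positive type as $v=e^s(e^{y_1},\dots,e^{y_d},1)$, and identify it with $(y,s)\in\R^d\times\R$. Thus $y$ indexes the ray, and $Pf=\partial_sf-f$. For $z\in\R^d$, let $\partial_z=\sum_jz_j\partial_{y_j}$. Put $\theta=v/|v|$ and define $W(y)$ by
\[
e^sW(y)=|v|\min_j\theta_j^{1+\alpha}.
\]
The function $\ln W$ is $5$-Lipschitz for $\|\cdot\|$. We always have $e^sW\le\min_jv_j$. On $\Gamma_\tau$ we have $\theta_j^\alpha\ge1/e$, and so $e^sW\ge\tau|v|/e$.

\paragraph{Step one: merging small steps.}
In these coordinates~\eqref{eq:ray} reads
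\begin{equation}\label{eq:logray}
u(y,s)=a(y)e^s+\int(e^s-e^t)_+\,\mu_y(dt),\qquad p(y,s)=\int_{t\le s}e^t\,\mu_y(dt),
\end{equation}
for finite measures $\mu_y$ on $\R$. Partition $\R^d$ into cubical \emph{cells} $T$ of side $\sigma=\eps\rho$. Let $g_T=gW(y_T)$, where $y_T$ is the center of $T$. Write $\langle f\rangle_T(s)$ for the average of $f(y,s)$ over $y\in T$.

For each cell, consider the finite measure $\sigma^{-d}\,dy\,\mu_y(dt)$ on $T\times\R$. Add uniform mass on $T\times\{+\infty\}$ to make the total a multiple of $g_T$. Cut this measure, in increasing order of $t$, into finitely many \emph{blocks} of mass $g_T$. Mass at a single value of $t$ is split proportionally where necessary. For each block $B$, independently draw $t_B$ from the normalized $t$-marginal of $B$. Then move all of the mass of $B$ to $t=t_B$, leaving $y$ unchanged.

This gives measures $\mu_y^\sharp$ for almost every $y$. Define $u^\sharp$ and $p^\sharp$ from them by~\eqref{eq:logray}; mass at $+\infty$ contributes nothing. The function $u^\sharp$ need not be convex. But $p^\sharp=Pu^\sharp$ almost everywhere, and $p^\sharp$ is nonnegative and nondecreasing in $s$.

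\begin{claim}\label{cl:merge}
For every cell $T$ and every $s$,
\[
\langle p^\sharp\rangle_T(s)=g_T\sum_{B\text{ in }T:\ t_B\le s}e^{t_B},\qquad
\E\langle p^\sharp\rangle_T(s)=\langle p\rangle_T(s),\qquad
\langle|u^\sharp-u|\rangle_T(s)\le g_Te^s .
\]
\end{claim}
\begin{proof}
The two identities follow from the construction. For the inequality, write
\[
(u^\sharp-u)(y,s)=\int_{-\infty}^se^t\,(\mu^\sharp_y-\mu_y)\big((-\infty,t]\big)\,dt .
\]
For each $t$, at most one block has mass both in $(-\infty,t]$ and above $t$. Only that block contributes to the integrand, and its mass is $g_T$.
\end{proof}

\paragraph{Step two: restoring incentive compatibility.}
Let $k$ be the probability density on $\R^d$ proportional to $\exp(-\sqrt{1+\|\xi\|_2^2/\rho^2})$. It satisfies
\begin{equation}\label{eq:k}
|\partial_z^lk|\le C(\|z\|/\rho)^l\,k\quad(l=1,2),\qquad k(\xi')\le e^{C\|\xi-\xi'\|/\rho}\,k(\xi).
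\end{equation}
Since $\beta/\rho=2\ln(1/\eps)$, the ball $\|\xi\|_2\le\beta$ has mass at least $1-\eps$, and $k\ge c\eps^2\rho^{-d}$ on it.

Let $\chi=(1-\eps)\chi_1+\eps\chi_2$ be the following density on $\R$. The narrow part is $\chi_1(\zeta)=\eps^{-1}b(\zeta/\eps)$, for a fixed smooth density $b$ supported on $[1,2]$. The wide part $\chi_2$ is the density proportional to $\exp(-\frac12\sqrt{1+\zeta^2})$. Define
\[
\Sm f(y,s)=\iint k(\xi)\chi(\zeta)\,e^{-\zeta}f(y+\xi,s+\zeta)\,d\xi\,d\zeta .
\]
Equivalently, $\Sm f(v)=\E[e^{-\zeta}f(e^\zeta\Lambda_\xi v)]$, where $\Lambda_\xi=\mathrm{diag}(e^{\xi_1},\dots,e^{\xi_d},1)$. The operator $\Sm$ commutes with $P$.

From the second form, $\Sm u$ is convex and has gradient in $[0,1+C\rho]^m$. We also have $|e^{-\zeta}u(e^\zeta v)-u(v)|\le|v|\min\{1,|\zeta|\}$ by~\eqref{eq:ray}. Hence $|\Sm u-u|\le C\eps|v|$.

\begin{claim}\label{cl:error}
Let $f=u^\sharp-u$. The function $\Sm f$ is smooth, and for $i+l\le2$,
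\[
|\partial_s^i\partial_z^l\,\Sm f|\le Cg\,e^sW(y)\,\eps^{-i}(\|z\|/\rho)^l .
\]
\end{claim}
\begin{proof}
Write $\Sm f(y,s)=e^s\iint k(y'-y)\chi(s'-s)\,e^{-s'}f(y',s')\,dy'ds'$, so that derivatives fall only on $e^s$ and on the kernels. Use~\eqref{eq:k} and $\int|\chi^{(i)}|\le C\eps^{-i}$. Both $k$ and $W$ vary by a bounded factor on each cell. So for each $s'$, Claim~\ref{cl:merge} gives
\[
\int k(y'-y)\,e^{-s'}|f(y',s')|\,dy'\le Cg\int k(y'-y)W(y')\,dy'\le CgW(y).\qedhere
\]
\end{proof}

Now let $h(v)=|v|\sum_j\theta_j^{1+\alpha}$. This function is convex and homogeneous, so $Ph=0$. Its partial derivatives are
\begin{equation}\label{eq:gradh}
\partial h/\partial v_j=(1+\alpha)\theta_j^\alpha-\alpha\textstyle\sum_i\theta_i^{1+\alpha}\in[-1,2].
\end{equation}
Adding a small multiple of $h$ amounts to giving away a small lottery that depends on the type. The next lemma shows that this suffices.

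\begin{lemma}\label{lem:convex}
If $c_1$ is small enough, then $\Sm u^\sharp+\eps h$ is a convex function of $v$.
\end{lemma}
\begin{proof}
Every direction at $v$ has the form $(b_jv_j)_j$ with $b=a\one+(z,0)$, for some $a\in\R$ and $z\in\R^d$. Let $H_F(a,z)$ be the second derivative of a function $F$ of $v$ in this direction. Since $\nabla(PF)=(\nabla^2F)v$,
\begin{equation}\label{eq:hess}
H_F(a,z)=a^2\,\partial_sPF+2a\,\partial_zPF+H_F(0,z),\qquad H_F(0,z)=\partial_z^2F-\sum_jz_j^2\,\partial_{y_j}F .
\end{equation}
Direct computation gives
\[
H_h(a,z)=\alpha(1+\alpha)|v|\sum_j\theta_j^{1+\alpha}(b_j-\theta\cdot b)^2\ge\tfrac14\alpha\,e^sW\|z\|^2,
\]
where the inequality uses $b_j-b_m=z_j$. Let $F=\Sm u^\sharp+\eps h$, so that $PF=\Sm p^\sharp$. We first show that
\begin{equation}\label{eq:mixed}
2|\partial_zPF|\le L\|z\|\,\partial_sPF,\qquad\text{where }L=C/(\eps\rho).
\end{equation}
Since $p^\sharp\ge0$, \eqref{eq:k} gives $|\partial_zPF|\le C(\|z\|/\rho)PF$. It remains to check that $PF\le(C/\eps)\,\partial_sPF$. On each ray, $p^\sharp$ is a nonnegative combination of indicators of $\{s\ge t\}$. For one indicator, put $w=t-s$. The integral over $\zeta$ equals $\int_w^\infty e^{-\zeta}\chi(\zeta)\,d\zeta\le Ce^{-w-|w|/2}$. Its derivative in $s$ equals $e^{-w}\chi(w)\ge c\eps\,e^{-w-|w|/2}$, thanks to the wide part of $\chi$. This proves~\eqref{eq:mixed}.

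Suppose first that $|a|\le L\|z\|$. By Claim~\ref{cl:error} and~\eqref{eq:hess},
\[
|H_{\Sm f}(a,z)|\le Cg\,e^sW\Big(\frac{|a|}\eps+\frac{\|z\|}\rho\Big)^2\le\frac{Cg}{\eps^4\rho^2}\,e^sW\|z\|^2\le\eps H_h(a,z),
\]
by the choice of $g$. As $F=\Sm u+\Sm f+\eps h$ and $\Sm u$ is convex, $H_F(a,z)\ge0$. In particular, $H_F(0,z)\ge0$ for all $z$.

Suppose next that $|a|>L\|z\|$. Then the first two terms of~\eqref{eq:hess} have a nonnegative sum by~\eqref{eq:mixed}, and we have just shown that the third is nonnegative.
\end{proof}

Claim~\ref{cl:error} and the bound $e^sW\le\min_jv_j$ show that $|\Sm f|\le Cg|v|$, and that the gradient of $\Sm f$ in $v$ has norm at most $Cg/\rho$. So, for a large enough constant $C_1$, the function
\[
U=\frac{\Sm u^\sharp+3\eps h+C_1\eps|v|}{1+3C_1\eps}
\]
satisfies
\begin{equation}\label{eq:U}
U-\eps h\text{ is convex},\quad\nabla U\in[\eps,1]^m,\quad|U-u|\le C\eps|v|,\quad PU\ge(1-C\eps)\,\Sm p^\sharp .
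\end{equation}
Extend $U$ continuously to $\R^m_{\ge0}$. Then $U\ge0$ and $U(0)=0$.

\paragraph{Step three: rounding.}
Let $\pi(q)=\sup_{w\ge0}(q\cdot w-U(w))$. This function is nonnegative and nondecreasing in $q$. It satisfies $\pi(0)=0$ and $\pi(\nabla U(w))=PU(w)$. The final menu is
\[
M'=\{(q,(1-\eps)\pi(q)):\ q\in G,\ \pi(q)<\infty\}.
\]
Part (b) of the theorem now follows from~\eqref{eq:U}. Indeed, the entry chosen by $v$ has $(1-\eps)\pi(q)\le|v|$, so $u_{M'}(v)\le U(v)+2\eps|v|$. Rounding $\nabla U(v)$ down to a point of $G$ gives $u_{M'}(v)\ge U(v)-(\eta+\gamma)|v|$.

For payments, we first consider the union of lines $\mathcal L=\{q\in\R^m:q_j-q_m\in\eta\mathbb Z\ \forall j\}$, which contains $G$. Say that $w$ is \emph{close} to $v$ if $|\ln(w_j/v_j)|\le\eps\rho$ for all $j$.

\begin{lemma}\label{lem:lines}
If $c_2$ is small enough, then for every $v\in\Gamma_\tau$ the maximum of $q\cdot v-\pi(q)$ over $\mathcal L$ is attained at $q=\nabla U(w)$ for some $w$ close to $v$.
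\end{lemma}
\begin{proof}
Let $\Sigma=\{w\ge0:|w|=|v|\}$, and for $q\in\mathcal L$ let
\[
\Psi(q)=q\cdot v+\min_{w\in\Sigma}\,(U(w)-q\cdot w)\ \ge\ q\cdot v-\pi(q).
\]
Adding a multiple of $\one$ to $q$ does not change $\Psi$. Since $v>0$, we have $\Psi(q)\to-\infty$ as $\max_jq_j-\min_jq_j\to\infty$. So $\Psi$ has a maximizer $q\in\mathcal L$. Let $w$ attain the minimum for $q$.

Fix $j\le m$, let $e_j$ be the $j$-th unit vector, and let $w'$ attain the minimum for $q+\eta e_j\in\mathcal L$. Then
\[
0\ge\Psi(q+\eta e_j)-\Psi(q)\ge\eta(v_j-w'_j),
\]
so $v_j\le w'_j$. Because $U-\eps h$ is convex and $h$ is continuously differentiable on $\Sigma$, adding the optimality conditions for $w$ and $w'$ gives
\[
\eta(w'_j-w_j)\ge\eps\big(\nabla h(w')-\nabla h(w)\big)\cdot(w'-w)\ge\eps\big(\theta_j(w')^\alpha-\theta_j(w)^\alpha\big)(w'_j-w_j).
\]
The last step uses~\eqref{eq:gradh}: the term common to all coordinates cancels because $|w'|=|w|$, and each remaining summand is nonnegative. It follows that $\theta_j(v)^\alpha\le\theta_j(w')^\alpha\le\theta_j(w)^\alpha+\eta/\eps$. The same argument with $q-\eta e_j$ gives $\theta_j(v)^\alpha\ge\theta_j(w)^\alpha-\eta/\eps$.

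Since $\theta_j(v)^\alpha\ge1/e$, we get $|\ln(w_j/v_j)|\le C\eta/(\eps\alpha)\le\eps\rho$. In particular $w>0$, so $\nabla U(w)\in q+\R\one\subseteq\mathcal L$. Finally,
\[
\nabla U(w)\cdot v-\pi(\nabla U(w))=U(w)+q\cdot(v-w)=\Psi(q).\qedhere
\]
\end{proof}

Let $v\in\Gamma_\tau$, and let $q=\nabla U(w)$ be as in the lemma. Let $q'$ be the lottery that $v$ picks in $M'$. Lowering $q$ by at most $\gamma\one$ gives a point of $G$ and does not increase $\pi$. Therefore
\[
q'\cdot v-(1-\eps)\pi(q')\ge q\cdot v-\gamma|v|-(1-\eps)\pi(q).
\]
We also have $q\cdot v-\pi(q)\ge q'\cdot v-\pi(q')$. Adding the two gives $\pi(q')\ge\pi(q)-\gamma|v|/\eps$. By~\eqref{eq:U},
\begin{equation}\label{eq:round}
p_{M'}(v)\ge(1-C\eps)\,\Sm p^\sharp(w)-\gamma|v|/\eps\qquad\text{for some $w$ close to $v$.}
\end{equation}

\paragraph{Step four: the rounding loss is small.}
Fix a ray $y$ in $\Gamma_\tau$. Call a cell \emph{near} if it contains a point $y'$ with $\|y'-y\|_2\le\beta$. Put $\kappa_T=\int_Tk(y'-y)\,dy'$ and
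\[
Z(s)=\sum_{T\text{ near}}\kappa_T\langle p^\sharp\rangle_T(s)=\sum_{T\text{ near}}\ \sum_{B\text{ in }T:\ t_B\le s}\kappa_T\,g_T\,e^{t_B}.
\]
Let $w=(y_w,s_w)$ be close to $v=(y,s)$. Then $\|y_w-y\|\le2\eps\rho$, and $s_w+\zeta\ge s$ on the support of $\chi_1$. By~\eqref{eq:k}, $k(y'-y_w)\ge(1-C\eps)\sigma^{-d}\kappa_T$ for all $y'\in T$. Keeping only $\chi_1$ and the near cells in the definition of $\Sm$, we obtain $\Sm p^\sharp(w)\ge(1-C\eps)Z(s)$. So~\eqref{eq:round} gives
\begin{equation}\label{eq:Z}
p_{M'}(y,s)\ge(1-C\eps)Z(s)-\gamma|v|/\eps\qquad\text{for every }s.
\end{equation}

Here the merging pays off. A near cell has $\kappa_T\ge c\eps^2(\sigma/\rho)^d=c\eps^{m+1}$ and $g_T\ge cgW(y)$. Suppose $Z(s)>0$. Let $s'$ be the largest $t_B\le s$ among the finitely many blocks in near cells, and let $v'=(y,s')$. Then
\[
Z(s)=Z(s')\ge c\eps^{m+1}gW(y)e^{s'}\ge c\eps^{m+1}g\tau|v'|\ge\gamma|v'|/\eps^2,
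\]
if $c_3$ is small enough. Apply~\eqref{eq:Z} at $s'$, and use that payments increase along rays:
\[
p_{M'}(v)\ge p_{M'}(v')\ge(1-C\eps)Z(s).
\]
The outer inequality also holds when $Z(s)=0$. Finally, by Claim~\ref{cl:merge} and~\eqref{eq:k},
\[
\E Z(s)=\sum_{T\text{ near}}\kappa_T\langle p\rangle_T(s)\ge(1-C\eps)\int_{\|\xi\|_2\le\beta}k(\xi)\,p(\Lambda_\xi v)\,d\xi .
\]
Let $\Lambda=\Lambda_\xi$, with $\xi$ drawn from $k$ conditioned on $\|\xi\|_2\le\beta$. This proves part (a) and completes the proof of Theorem~\ref{thm:sim}.\qed

\subsection{Square-Shift: One Buyer}

To apply Theorem~\ref{thm:sim}, we must show that little revenue is lost by applying $\Lambda$ and ignoring types outside $\Gamma_\tau$. A total variation bound is not enough, since rare types may carry all of the revenue. We compare with other menus instead. Fix a menu $M$ with payment $p$, let $V\sim\hD$, and write $R=\Rev(\hD)<\infty$.

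\begin{claim}\label{cl:linear}
If $A$ is an $m\times m$ matrix with entries in $[-b,b]$, $b>0$, then $\E\,p(AV)\le2mb\,R$.
\end{claim}
\begin{proof}
For each $(q,t)\in M$, offer the lottery $(A^\top q+mb\one)/(2mb)\in[0,1]^m$ at price $t/(2mb)$. Type $v\ge0$ gets utility $(q\cdot Av-t+mb|v|)/(2mb)$ from this entry. So she pays at least $p(Av)/(2mb)$.
\end{proof}

\begin{claim}\label{cl:double}
$\E_x\big[\ell^{-m}\int_{x+[0,5\ell]^m}p\big]\le CR$, where $x=0$ contributes zero.
\end{claim}
\begin{proof}
Let $z$ be uniform on $[-1,5]^m$ and put $A_{z,j}v=v+\delta v_jz$. Fix $x\neq0$, an index $j$ with $x_j=\|x\|$, and $v\in Q_x$. Then $\delta v_j\in[\ell,2\ell]$. So $A_{z,j}v$ is uniform on a cube that contains $x+[0,5\ell]^m$ and has side at most $12\ell$. As $p\ge0$, the left side is at most $12^m\sum_j\E\,p(A_{z,j}V)$. Apply Claim~\ref{cl:linear} for each $z$ and $j$.
\end{proof}

\begin{lemma}\label{lem:stable}
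Let $\beta,\tau\le\delta/(4m)$, and let $\Lambda$ be diagonal with diagonal entries in $[e^{-\beta},e^\beta]$. Then
\[
\E[p(\Lambda V);\,V\in\Gamma_\tau]\ge\E\,p(V)-C\,\frac{\beta+\tau}{\delta}\,R .
\]
\end{lemma}
\begin{proof}
For each $j\le m$ and each positive $t\in\{x_j,x_j+\ell\}$, call $\{v\in Q_x:|\ln(v_j/t)|\le\beta\}$ a \emph{layer}. If $v\in Q_x\cap\Gamma_{2\tau}$ lies in no layer, then $\Lambda^{-1}v\in Q_x\cap\Gamma_\tau$. Changing variables, and using $1/\det\Lambda\ge1-m\beta$, we get
\[
\E[p(\Lambda V);\,V\in\Gamma_\tau]\ge(1-m\beta)\,\E[p(V);\,V\in\Gamma_{2\tau},\ V\text{ in no layer}].
\]
It remains to bound the revenue from the layers and from outside $\Gamma_{2\tau}$.

Let $X$ be a layer. For $s\in[0,\delta]$ we have $p(v)\le p(e^sv)$ and $e^sQ_x\subseteq x+[0,5\ell]^m$. Each point $w$ lies in $e^sX$ only for $s$ in an interval of length $2\beta$. Hence
\[
\int_Xp\le\frac1\delta\int_0^\delta\int_Xp(e^sv)\,dv\,ds\le\frac{2\beta}\delta\int_{x+[0,5\ell]^m}p .
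\]
By Claim~\ref{cl:double}, the layers contribute at most $C(\beta/\delta)R$ in total.

Next let $L=\delta/(4m\tau)\ge1$. Every $v\in Q_x\setminus\Gamma_{2\tau}$ has $v_j\le2\tau|v|\le\ell/L$ for some $j$. Let $A_j$ divide coordinate $j$ by $L$. If $v\in Q_x$ and $v_j\le\ell/L$, then $x_j\le Lv_j\le\ell$, so $v\in A_jQ_x$. Given $x$, the vector $A_jV$ has density $L\ell^{-m}$ on $A_jQ_x$. Therefore
\[
L\cdot\E[p(V);\,V_j\le\ell/L]\le\E\,p(A_jV)\le CR
\]
by Claim~\ref{cl:linear}. So the types outside $\Gamma_{2\tau}$ contribute at most $C(\tau/\delta)R$.
\end{proof}

\begin{proposition}\label{prop:main}
For $\eps\in(0,1/2]$ and $\delta\in(0,1]$ there is a set $G$ of lotteries, of the size stated in Theorem~\ref{thm:ub}, with the following property. For every $\D$ with $\Rev(\hD)<\infty$ and every menu $M$, some pricing $M'$ of a subset of $G$ satisfies
\[
\Rev(M',\hD)\ge\Rev(M,\hD)-\eps\Rev(\hD)\qquad\text{and}\qquad|u_{M'}(v)-u_M(v)|\le\eps|v|\ \text{ for all }v\ge0 .
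\]
\end{proposition}
\begin{proof}
Apply Theorem~\ref{thm:sim} with accuracy $\eps_0=c\eps$ and $\beta=\tau=\eps_0\delta$. By part (a) and Lemma~\ref{lem:stable}, the expected revenue of the random menu is at least $\Rev(M,\hD)-C\eps_0R$. Some realization does at least as well, and it satisfies part (b).
\end{proof}

Theorem~\ref{thm:ub} follows by using accuracy $\eps/2$ and a menu $M$ that earns $(1-\eps/2)\Rev(\hD)$.

\section{Extensions}\label{sec:ext}

\subsection*{Distributions Without Noise}

\begin{proof}[Proof of Corollary~\ref{cor:equiv}]
(a) Take a menu $M$ of size at most $K(\eps,\delta)$ that earns $(1-\eps)\Rev(\hD)$. By averaging, some $\xi\in[0,1]^m$ has $\E_{x\sim\D}\,p_M(x+\delta\|x\|\xi)\ge(1-\eps)\Rev(\hD)$. For each $(q,t)\in M$ and $j\le m$, offer the lottery $(q+\delta(q\cdot\xi)e_j)/(1+m\delta)$ at price $t/(1+m\delta)$. A best choice for type $x$ is an index $j$ with $x_j=\|x\|$, together with the entry that $x+\delta\|x\|\xi$ picks in $M$. This gives the bound.

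(b) Take a menu of size at most $K$ and multiply its prices by $1-\eps$. Suppose $x$ pays $t$ in the original menu, and $V\in Q_x$ pays $(1-\eps)t'$ in the new one. Adding their two incentive constraints gives $\eps(t-t')\le|V-x|\le m\delta|x|$. So $t'\ge(1-\eps)t$ unless $|x|>\eps^2t/(m\delta)$. For each of the $K$ entries, the exceptional types contribute at most $(m\delta/\eps^2)\BRev(\D)$ to the original revenue. In total this is at most $\eps\BRev(\D)\le\eps\Rev_K(\D)$.
\end{proof}

\subsection*{Independent Buyers}

We use Border's theorem~\cite{Bor,CKM} in the following form. Suppose each buyer $i$ independently sends a message $k$ from a finite set with probability $f_i(k)>0$. Numbers $a_i(k)\in[0,1]$ are the interim winning probabilities of some rule for allocating one item if and only if, for all sets of messages $S_1,\dots,S_n$,
\begin{equation}\label{eq:border}
\sum_i\sum_{k\in S_i}f_i(k)a_i(k)\le1-\prod_i\big(1-f_i(S_i)\big).
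\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:bic}]
Take a BIC auction earning $(1-\eps)\BIC(\hD)$. By raising each buyer's payments by a constant, we may assume that interim prices are nonnegative. Buyer $i$'s interim outcomes then generate a menu $M_i$. Apply Proposition~\ref{prop:main} to $M_i$ with accuracy $\eps'=c\delta\eps^4/n^2$, obtaining $M_i'$. Since $\Rev(\hD_i)\le\BIC(\hD)$, the total loss is at most $\eps\BIC(\hD)$.

Let $q_i$ and $q_i'$ be the old and new lotteries of buyer $i$, where type $0$ takes the null entry of $M_i'$. For almost every nonzero type, these are the gradients of the utilities $u_i$ and $u_i'$. Fix $x\ne0$ and put $a=\ell\sqrt{\eps'/\delta}\le\ell$. On $Q_x$ and its translate by $ae_j$, we have $|u_i'-u_i|\le C\eps'\ell/\delta$. By convexity,
\[
\frac{\partial u_i'}{\partial v_j}(v)\le\frac{u_i'(v+ae_j)-u_i'(v)}a\le\frac{\partial u_i}{\partial v_j}(v+ae_j)+C\sqrt{\eps'/\delta}.
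\]
The partial derivative of $u_i$ is nondecreasing in $v_j$ and lies in $[0,1]$. So shifting $v$ by $ae_j$ raises its average over $Q_x$ by at most $a/\ell$. Hence
\[
\E\,(q'_{ij}-q_{ij})_+\le C\sqrt{\eps'/\delta}\le\eps^2/(2n).
\]

Delete the non-null entries that are chosen with probability zero. Multiply all remaining lotteries and prices by $1-\eps$, which does not change any choice. We check~\eqref{eq:border} for each item, with the entries as messages. Let $s=\sum_if_i(S_i)$, and let $\Pi\ge1-e^{-s}$ be the right side of~\eqref{eq:border}.

If $s\le\eps$, the left side is at most $(1-\eps)s\le\Pi$. If $s>\eps$, then $\Pi\ge\eps/2$. The original auction allocates the item to a buyer whose message lies in $S_i$ with probability at most $\Pi$. So the left side is at most $(1-\eps)(\Pi+\eps^2/2)\le\Pi$.

Each buyer now selects an entry and pays its price, and each item is allocated by the rule from Border's theorem. A buyer who selects the null entry receives nothing. Every buyer's interim problem is exactly her menu, so the auction is BIC and interim individually rational. It earns at least $(1-3\eps)\BIC(\hD)$. Replace $\eps$ by $\eps/3$.
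\end{proof}

\subsection*{Correlated Buyers}

\begin{proof}[Proof of Theorem~\ref{thm:dsic}]
Let $w_i=\max_{k\ne i}|V_k|$, and let $E_i$ be the event $|x_i|>w_i$. These events are disjoint. Let $\textsc{SP}$ be the expected second-highest value of $|V_i|$, which is the revenue of a second-price auction for the grand bundle.

A buyer for whom $E_i$ fails values each item at no more than twice the second-highest $|V_k|$. For the highest buyer, this follows from $V_{ij}\le(1+\delta)|x_i|\le2w_i$, and for the others it is immediate. By individual rationality, such buyers together pay at most $2m\,\textsc{SP}$ in expectation.

Condition on $V_{-i}$, and let $\D_i'$ be the conditional law of the vector that equals $x_i$ on $E_i$ and $0$ otherwise. Buyer $i$'s noise is independent of $x_i$ and $V_{-i}$. So her expected payment on $E_i$ in any DSIC auction is at most $\Rev(\hD_i')$. Thus
\[
\DSIC(\hD)\le2m\,\textsc{SP}+\sum_i\E\,\Rev(\hD_i').
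\]

Given $V_{-i}$, use Theorem~\ref{thm:ub} with $\eps=1/3$ to choose a menu that earns at least $\Rev(\hD_i')/2$. Revenue is continuous in the prices, so we may use rational prices and make this choice measurably. Delete the non-null entries priced at most $w_i$, which loses at most $w_i\Pr[E_i\mid V_{-i}]$. Offer the remaining menu to buyer $i$. (If $\Rev(\hD_i')$ were infinite with positive probability, the same construction with unrestricted menus would make $\DSIC(\hD)$ infinite.)

Only a strictly highest buyer can afford a non-null entry, so this auction is feasible. It is DSIC and ex-post individually rational, because buyer $i$'s menu depends only on $V_{-i}$. Its revenue $\textsc{Alg}$ is at least $\frac12\sum_i\E\,\Rev(\hD_i')-\textsc{SP}$. Therefore $\DSIC(\hD)\le(2m+2)\,\textsc{SP}+2\,\textsc{Alg}$. Run the better of the two auctions.
\end{proof}

\section{Conclusion and Future Directions}

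In the Square-Shift model, bounded menus recover nearly all of the optimal revenue under arbitrary correlation, and $\tilde\Theta(\delta^{-(m+2)})$ entries are necessary and sufficient for small fixed $\eps$. For distributions without noise, the revenue that small menus miss is exactly the revenue that small perturbations destroy, up to polynomial changes in the parameters.

Three questions remain. The exponent of $1/\eps$ lies between $m+1$ and $4m+8$, and we do not know its exact value. We have treated $m$ as a constant, and the best dependence of $C$ on $m$ is open. Finally, can Theorem~\ref{thm:dsic} be strengthened to a $(1-\eps)$-approximation? Our proof for independent buyers needs the new lotteries to be close to the old ones only on average, whereas dominant-strategy feasibility must hold at every bid profile.

\end{document}
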